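\documentclass[twocolumn,pre]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\newcommand{\x}{\bm{x}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\DO}{\bm{D}_\Omega}
\newcommand{\vb}{\bar{v}}
\newcommand{\vO}{\bar{\bm{v}}_\Omega}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Optimal Jensen bound for the entropy production rate from velocity correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Inferring dissipation from a few observed coordinates is a central task of stochastic thermodynamics. The Jensen bound does so from mean velocities and bare diffusion coefficients, but ignores the velocity fluctuations recorded in the same trajectories. Here we determine exactly how much those fluctuations add. For steady-state overdamped Langevin dynamics with nonlinear forces and hidden coordinates, we bound the entropy production rate of the observed coordinates using any finite set of Laplace-transformed correlations, and we prove the bound optimal by constructing linear systems that approach it. The bound is a convex program, with a closed form for one coordinate and one Laplace variable. It contains the Jensen bound, the short-time uncertainty relation, and recent bounds based on traffic and inflow rate, and it can be nearly exact when all of these vanish. We also tighten the Jensen bound for time-dependent driving, position-dependent diffusion, underdamped dynamics, and non-multipartite dynamics.
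\end{abstract}

\maketitle

\section{Introduction}
Experiments on molecular machines and active matter rarely resolve every degree of freedom, so entropy production usually has to be bounded rather than measured~\cite{seifert2019}. For any given set of measurements, one would like to know the largest entropy production that they guarantee.

Many bounds are now available. The thermodynamic uncertainty relation (TUR)~\cite{barato2015,gingrich2016,dechant2018tur,otsubo2020} uses the precision of currents, and other bounds use the time asymmetry of trajectories~\cite{roldan2010} or of cross-correlations~\cite{raux2026,ma2026}. All of these vanish when the observed signal is time reversible, as a single stationary Gaussian coordinate always is~\cite{lucente2022}. The Harada--Sasa equality~\cite{harada2005} and the variance sum rule~\cite{diterlizzi2024} avoid this problem, but require measuring responses or forces.

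The Jensen bound of Leighton and Sivak~\cite{leighton2022,leighton2024}, which is related to the entropic bounds of Ref.~\cite{dechant2018entropic}, needs only a coordinate's mean velocity and bare diffusion coefficient. It constrains individual subsystems, which has made it useful for inferring efficiencies inside molecular machines~\cite{leighton2023}, and it has since been complemented by upper bounds~\cite{guo2026}. It misses, however, all dissipation associated with fluctuations about the mean velocity.

Di Terlizzi showed that part of this dissipation is visible in the short-time curvature of position correlations, called the traffic~\cite{diterlizzi2025}. Baiesi and Di Terlizzi recently strengthened this kinetic bound by adding the inflow rate of the observed marginal distribution~\cite{baiesi2026}. Their result is the closest predecessor of ours. It uses only the zero-lag limit of the correlations, where a single fast passive relaxation can make it trivial.

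In this paper we find the best possible improvement of the subsystem Jensen bound from steady-state correlation data. We first give an explicit improvement that holds under arbitrary time-dependent driving. We then derive our main result, Eq.~\eqref{eq:main}, and prove that it cannot be improved without further information. We show that it contains the bound of Ref.~\cite{baiesi2026}, and give an example in which that bound vanishes while ours is asymptotically exact. Finally, we treat position-dependent diffusion coefficients, underdamped dynamics, and non-multipartite dynamics.

\section{Multipartite overdamped Langevin dynamics}\label{sec:general}
Let $N$ coordinates $\x$ evolve as
\begin{equation}
\dot{\x}=\bm{\mu}\bm{f}(\x,t)+\bm{\eta}(t),
\end{equation}
with Gaussian noise obeying $\langle\bm{\eta}(t)\bm{\eta}^\top(t')\rangle=2\bm{D}\,\delta(t-t')$. For now the mobility and diffusion tensors are constant and diagonal, with $D_i=\mu_i\kB T_i>0$. The force may be nonlinear and nonconservative.

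In terms of the distribution $p(\x,t)$, we split the drift as
\begin{equation}
\bm{\mu}\bm{f}=\bm{\nu}+\bm{u},\qquad \bm{u}\equiv\bm{D}\nabla\ln p .
\end{equation}
Here $\bm{\nu}$ is the probability flux divided by $p$, and $\bm{u}$ is the osmotic velocity~\cite{nelson1967}. We assume throughout that $p$ is smooth and positive, that $\bm{\nu}$ and $\bm{u}$ have finite mean squares, and that integrations by parts leave no boundary terms. For a function $g(\x)$ we then have
\begin{equation}\label{eq:parts}
\langle\bm{u}\,g\rangle=-\bm{D}\langle\nabla g\rangle .
\end{equation}
In particular $\langle\bm{u}\rangle=0$, so the mean velocity is $\bar{\bm{v}}\equiv\langle\dot{\x}\rangle=\langle\bm{\nu}\rangle$.

Writing $\bm{w}\equiv\bm{\nu}-\bar{\bm{v}}$, subsystem $i$ produces entropy (in units of $\kB$) at the rate~\cite{horowitz2015}
\begin{equation}\label{eq:gap}
\dot{\Sigma}_i=\frac{\langle\nu_i^2\rangle}{D_i}=\frac{\vb_i^2}{D_i}+\frac{\langle w_i^2\rangle}{D_i},
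\end{equation}
and the total rate is $\dot{\Sigma}=\sum_i\dot{\Sigma}_i$. The Jensen bound keeps the first term. Our task is to bound the second, which depends on all the hidden coordinates.

To do so we introduce the backward noise $\tilde{\bm{\eta}}\equiv\bm{\eta}+2\bm{u}$. For $t'>t$, let $\bar{g}(\x)$ be the mean of $g(\x(t'))$ given $\x(t)=\x$. It\^o's formula and Eq.~\eqref{eq:parts} give
\begin{equation}\label{eq:novikov}
\langle g(\x(t'))\,\bm{\eta}(t)\rangle=2\bm{D}\langle\nabla\bar{g}\rangle=-2\langle g(\x(t'))\,\bm{u}(t)\rangle .
\end{equation}
Thus $\tilde{\bm{\eta}}(t)$ is uncorrelated with every function of a later configuration, including $\bm{u}(t')$. It is also uncorrelated with the later noise $\bm{\eta}(t')$, and hence with $\tilde{\bm{\eta}}(t')$. Only the singular equal-time covariance survives, so $\tilde{\bm{\eta}}$ is white with the same strength as $\bm{\eta}$, as is known from the time reversal of diffusions~\cite{nelson1967,haussmann1986}.

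The velocity fluctuation can now be written in three ways:
\begin{subequations}
\begin{align}
\dot{\x}-\bar{\bm{v}}&=\bm{w}+\bm{u}+\bm{\eta}\label{eq:forward}\\
&=\bm{w}-\bm{u}+\tilde{\bm{\eta}}\label{eq:backward}\\
&=\bm{w}+\tfrac12(\bm{\eta}+\tilde{\bm{\eta}}).\label{eq:LZ}
\end{align}
\end{subequations}
The last is a forward--backward decomposition of the kind introduced by Lyons and Zheng~\cite{lyons1988}.

Take any orthonormal functions $\phi_j(t)$ on $[0,\tau]$, and let $V_j\equiv\Var\int_0^\tau\phi_j\dot{x}_i\,\de t$. Each of the two noises has variance $2D_i$ when integrated against $\phi_j$. The triangle inequality applied to Eq.~\eqref{eq:LZ} therefore gives
\begin{equation}
\sqrt{V_j}\leq\Big\langle\Big(\int_0^\tau\phi_jw_i\,\de t\Big)^2\Big\rangle^{1/2}+\sqrt{2D_i}.
\end{equation}
By Bessel's inequality, the mean squares on the right sum over $j$ to at most $\int_0^\tau\langle w_i^2\rangle\de t$. With $[y]_+\equiv\max(y,0)$, we obtain
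\begin{equation}\label{eq:transient}
\int_0^\tau\!\dot{\Sigma}_i\,\de t\geq\int_0^\tau\!\frac{\vb_i^2}{D_i}\,\de t+2\sum_j\left[\sqrt{\frac{V_j}{2D_i}}-1\right]_+^2 .
\end{equation}
This holds for any driving protocol, and improves on the time-integrated Jensen bound whenever some mode fluctuates more than it would under free diffusion.

At steady state the same triangle inequality holds for power spectra at each frequency, and $\langle w_i^2\rangle$ is the integral of the spectrum of $w_i$ over $\de\omega/2\pi$. If $S_i(\omega)$ is the Fourier transform of the covariance of $\dot{x}_i$, then
\begin{equation}\label{eq:spectral}
\dot{\Sigma}_i\geq\frac{\vb_i^2}{D_i}+\int_{-\infty}^{\infty}\frac{\de\omega}{\pi}\left[\sqrt{\frac{S_i(\omega)}{2D_i}}-1\right]_+^2 .
\end{equation}
We call Eq.~\eqref{eq:spectral} the \textit{spectral Jensen bound}. The integral may be restricted to any measured band. Treating the frequencies separately can lose information, so we next treat them jointly.

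\section{Optimal bound at steady state}\label{sec:optimal}
Suppose now that the system is at steady state. To allow for transport, configurations may be identified under translations that leave the forces unchanged, as for periodic potentials or forces that depend on relative positions.

Only a subset $\Omega$ of the coordinates is observed, with diffusion tensor $\DO$ and entropy production rate $\dot{\Sigma}_\Omega\equiv\sum_{i\in\Omega}\dot{\Sigma}_i$. We also allow for a possibly empty list $h$ of measured functions of the configuration, each with zero mean and finite variance. Together these form $s$ signals $y=(\dot{\x}_\Omega-\vO,\,h)$, with correlations
\begin{subequations}
\begin{align}
C_{\alpha\beta}(t)&\equiv\langle y_\alpha(0)\,y_\beta(t)\rangle,\qquad t>0,\\
\hat{C}(z)&\equiv\int_{0^+}^\infty e^{-zt}\,C(t)\,\de t .
\end{align}
\end{subequations}
The data consist of $\vO$, $\DO$, the matrices $\hat{C}(z_k)$ at $n\geq0$ distinct rates $z_k>0$, and optionally $C(0^+)$.

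\subsection{Deriving the bound}
For lists of functions $X$ and $X'$, let $\langle X,X'\rangle$ be the matrix with entries $\langle X_\alpha X'_\beta\rangle$, and let $X\bm{c}\equiv\sum_\alpha c_\alpha X_\alpha$. Let $w$ and $u$ be the lists of $w_i$ and $u_i$ for $i\in\Omega$, and define
\begin{equation}\label{eq:apm}
a_\pm\equiv(w\pm u,\,h).
\end{equation}

The generator of the dynamics is $L=(\bm{\nu}+\bm{u})\cdot\nabla+\nabla\cdot\bm{D}\nabla$. In $C(t)$ we use Eq.~\eqref{eq:forward} for the later velocity and Eq.~\eqref{eq:backward} for the earlier one. Both noises then drop out, leaving
\begin{equation}\label{eq:Crep}
C(t)=\langle a_-,e^{tL}a_+\rangle .
\end{equation}

Stationarity implies $\langle L(g^2)\rangle=0$ for any function $g$. Jensen's inequality, now applied to $\nabla g$, and Eq.~\eqref{eq:parts} then give
\begin{subequations}\label{eq:passive}
\begin{align}
-\langle gLg\rangle&=\langle\nabla g^\top\bm{D}\,\nabla g\rangle\\
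&\geq\langle\bm{u}g\rangle^\top\bm{D}^{-1}\langle\bm{u}g\rangle\\
&\geq\langle g,u\rangle\,\DO^{-1}\langle u,g\rangle .\label{eq:restrict}
\end{align}
\end{subequations}
The last step drops the hidden components.

Next define the lists $F_k\equiv\int_0^\infty e^{-z_kt}e^{tL}a_+\,\de t$. They exist because $e^{tL}$ does not increase mean squares, and they satisfy $LF_k=z_kF_k-a_+$. Equations~\eqref{eq:Crep} and \eqref{eq:passive} imply
\begin{subequations}\label{eq:constraints}
\begin{align}
\langle a_-,F_k\rangle&=\hat{C}(z_k),\label{eq:c1}\\
\langle a_-,a_+\rangle&=C(0^+),\label{eq:c2}\\
\sum_k\langle g,a_+-z_kF_k\rangle\bm{c}_k&\geq\langle g,u\rangle\,\DO^{-1}\langle u,g\rangle,\label{eq:c3}
\end{align}
\end{subequations}
where the last line holds for all $\bm{c}_k\in\mathbb{R}^s$, with $g=\sum_kF_k\bm{c}_k$.

These conditions involve only inner products among finitely many vectors. We call any family $(w,u,h,F_1,\dots,F_n)$ in any real inner-product space \textit{admissible} if it satisfies them, with $a_\pm$ defined by Eq.~\eqref{eq:apm}. Condition~\eqref{eq:c2} is omitted when $C(0^+)$ is not measured. The quantity
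\begin{equation}\label{eq:Delta}
\Delta\equiv\inf_{\text{admissible}}\tr\left[\DO^{-1}\langle w,w\rangle\right]\geq0
\end{equation}
then depends on the data alone. It is a semidefinite program for the Gram matrix of the family, since a Schur complement turns Eq.~\eqref{eq:c3} into a linear matrix inequality.

The true system supplies one admissible family, so Eq.~\eqref{eq:gap} yields
\begin{equation}\label{eq:main}
\dot{\Sigma}\geq\dot{\Sigma}_\Omega\geq\vO^\top\DO^{-1}\vO+\Delta .
\end{equation}
We call this the \textit{optimal Jensen bound}, a name that the next subsection justifies.

\subsection{Saturating the bound}\label{sec:saturation}
We now convert a nearly minimizing admissible family into a Langevin system. The approach is modeled on the positive-real lemma of passive-network and stochastic realization theory~\cite{willems1972,lindquist2015}, but the argument is self-contained. It has three steps.

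First we remove degeneracies. Consider the square-integrable $\mathbb{R}^s$-valued functions of $\lambda\in[1,2]$. Form an auxiliary family in which $u=0$, the list $(w,h)$ consists of the $s$ constant coordinate vectors, and $F_k=a_+/(z_k+\lambda)$. Its $ns$ vectors $F_k$ are linearly independent because the $z_k$ are distinct. For this family the left side of Eq.~\eqref{eq:c3} is $\int_1^2\lambda|g|^2\de\lambda$, and the right side is zero.

We scale the auxiliary family by $\sqrt{\delta}$ and take its orthogonal direct sum with the admissible family, vector by vector. The correlation data and the objective change by $O(\delta)$. The $F_k$ become linearly independent, and Eq.~\eqref{eq:c3} becomes strict unless all $\bm{c}_k$ vanish. We identify the span of the resulting family with $\mathbb{R}^d$, so that each list is a matrix with $d$ rows.

Second, we construct a generator. Define
\begin{equation}
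U\equiv u\DO^{-1}u^\top,\qquad Y_k\equiv z_kF_k-a_++UF_k,
\end{equation}
and collect columns into $F=(F_1,\dots,F_n)$ and $Y=(Y_1,\dots,Y_n)$. The strict form of Eq.~\eqref{eq:c3} says that the symmetric part of $F^\top Y$ is negative definite. Complete $F$ to an invertible matrix $B=(F,F_\perp)$, and define $M$ by
\begin{equation}
B^\top MB=\begin{pmatrix}F^\top Y&-Y^\top F_\perp\\ F_\perp^\top Y&-I\end{pmatrix}.
\end{equation}
The first block column shows that $MF=Y$. The off-diagonal blocks cancel upon symmetrization, so $Q\equiv-(M+M^\top)/2$ is positive definite. The matrix $A\equiv M-U$ therefore obeys
\begin{subequations}
\begin{align}
(z_k-A)F_k&=a_+,\label{eq:Ares}\\
A+A^\top&=-2(Q+U).\label{eq:Alyap}
\end{align}
\end{subequations}

Third, we write down the dynamics. Introduce $d$ hidden coordinates $\bm{r}$, set $\bm{q}\equiv\bm{r}-u\DO^{-1}\x_\Omega$, and let
\begin{subequations}\label{eq:model}
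\begin{align}
\dot{\x}_\Omega&=\vO+(w+u)^\top\bm{q}+\bm{\eta}_\Omega,\\
\dot{\bm{r}}&=A^\top\bm{q}+u\DO^{-1}\left[\vO+(w+u)^\top\bm{q}\right]+\bm{\eta}_r .
\end{align}
\end{subequations}
The two noises are independent, with diffusion tensors $\DO$ and $Q$. In a basis that diagonalizes $Q$, this system is multipartite. We take its additional observables to be $h^\top\bm{q}$.

The forces depend only on $\bm{q}$, which obeys
\begin{equation}
\dot{\bm{q}}=A^\top\bm{q}+\bm{\eta}_r-u\DO^{-1}\bm{\eta}_\Omega .
\end{equation}
This process has diffusion tensor $Q+U$. By Eq.~\eqref{eq:Alyap} it is stable, with steady state $p\propto e^{-|\bm{q}|^2/2}$. The observed osmotic velocity is thus $u^\top\bm{q}$, and $\bm{\nu}_\Omega=\vO+w^\top\bm{q}$, so that
\begin{equation}
\dot{\Sigma}_\Omega=\vO^\top\DO^{-1}\vO+\tr\left[\DO^{-1}w^\top w\right].
\end{equation}
The map $\bm{b}\mapsto\bm{b}^\top\bm{q}$ preserves inner products, and $L(\bm{b}^\top\bm{q})=(A\bm{b})^\top\bm{q}$. By Eqs.~\eqref{eq:Crep} and \eqref{eq:Ares}, the system has $C(0^+)=a_-^\top a_+$ and
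\begin{equation}
\hat{C}(z_k)=a_-^\top(z_k-A)^{-1}a_+=a_-^\top F_k .
\end{equation}
These are the measured values up to $O(\delta)$.

We have proven the following. \textit{For every $\epsilon>0$ there is a linear multipartite system with the measured $\vO$ and $\DO$, whose correlation data are within $\epsilon$ of the measured ones, and whose $\dot{\Sigma}_\Omega$ is within $\epsilon$ of the right side of Eq.~\eqref{eq:main}.} Consequently no valid lower bound on $\dot{\Sigma}_\Omega$ that is continuous, or even lower semicontinuous, in these data can exceed Eq.~\eqref{eq:main}. Adding rates or observables can only raise $\Delta$, and the bound is optimal at every stage.

\subsection{A single observed coordinate}\label{sec:single}
For one coordinate $x=x_i$ and no additional observables, most of the minimization can be done by hand. We drop the index from $D$ and $\vb$, and define
\begin{align}\label{eq:Z}
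Z(z)&\equiv\frac{z^2}{2}\int_0^\infty e^{-zt}\,\Var[x(t)-x(0)]\,\de t\\
&=D+\hat{C}(z).\nonumber
\end{align}
This is the effective diffusivity on the timescale $1/z$.

Write $Z_k=Z(z_k)$, and for an admissible family define $R_k\equiv1-\langle u,F_k\rangle/D$. Equation~\eqref{eq:c1} then gives
\begin{equation}\label{eq:overlaps}
\langle w,F_k\rangle=Z_k-DR_k,\quad\langle u,F_k\rangle=D(1-R_k).
\end{equation}
Substituting these into Eq.~\eqref{eq:c3} shows that it is equivalent to positive semidefiniteness of the matrix
\begin{equation}\label{eq:lyapineq}
(z_k+z_l)\left[P_{kl}(\bm{R})-\langle F_k,F_l\rangle\right],
\end{equation}
where
\begin{equation}\label{eq:P}
P_{kl}(\bm{R})\equiv\frac{Z_k+Z_l-2DR_kR_l}{z_k+z_l}.
\end{equation}
Multiplying entries by $(z_k+z_l)^{-1}=\int_0^\infty e^{-z_kt}e^{-z_lt}\de t$ preserves positive semidefiniteness. Hence $P-\langle F,F\rangle$ is positive semidefinite.

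Now define
\begin{equation}
\|\bm{b}\|_{\bm{R}}^2\equiv\sup_{\bm{c}}\left[2\bm{c}^\top\bm{b}-\bm{c}^\top P(\bm{R})\,\bm{c}\right].
\end{equation}
This equals $\bm{b}^\top P^{-1}\bm{b}$ when $P$ is positive definite. It is finite exactly when $P$ is positive semidefinite with $\bm{b}$ in its range. Expanding the non-negative squared lengths of $w-F\bm{c}$ and $u-F\bm{c}$ gives
\begin{subequations}\label{eq:norms}
\begin{align}
\langle w,w\rangle&\geq N_w(\bm{R})\equiv\|\bm{Z}-D\bm{R}\|_{\bm{R}}^2,\label{eq:Nw}\\
\langle u,u\rangle&\geq N_u(\bm{R})\equiv\|D(\bm{1}-\bm{R})\|_{\bm{R}}^2 .
\end{align}
\end{subequations}
Both $N_w$ and $N_u$ are suprema of convex functions of $\bm{R}$, and so are convex.

Conversely, suppose that both are finite at some $\bm{R}$. Choose vectors $F_k$ with Gram matrix $P$, and choose $w$ and $u$ in their span to satisfy Eq.~\eqref{eq:overlaps}. This family obeys Eqs.~\eqref{eq:c1} and \eqref{eq:c3}, with equality in Eqs.~\eqref{eq:norms}. Condition~\eqref{eq:c2} reads $\langle w,w\rangle-\langle u,u\rangle=C(0^+)$. If imposed, it is met by lengthening either $w$ or $u$ in a direction orthogonal to the $F_k$.

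If only $N_w$ is finite, we move $\bm{R}$ a fraction $\delta$ of the way to its value $\bm{R}^*$ in the true system. By convexity, $N_w$ increases by at most $O(\delta)$. Since $P$ is concave in $\bm{R}$, the new $P$ dominates $\delta P(\bm{R}^*)$. Its range therefore contains $\bm{Z}-D\bm{1}$, the difference of the two vectors in Eq.~\eqref{eq:overlaps}, and $N_u$ becomes finite too.

The optimal Jensen bound from the $Z_k$ is therefore
\begin{equation}\label{eq:scalar}
\dot{\Sigma}_i\geq\frac{\vb^2}{D}+\frac1D\inf_{\bm{R}\in\mathbb{R}^n}\|\bm{Z}-D\bm{R}\|_{\bm{R}}^2 .
\end{equation}
When $C(0^+)$ is also known, the function to be minimized is $\max\{N_w,\,C(0^+)+N_u\}$.

This form has a physical reading. In the true system $R_k=1+\langle\partial_xF_k\rangle$, which is the Laplace-transformed response of the velocity to a force, in units of the bare mobility. Thus $\bm{Z}-D\bm{R}$ measures violation of the fluctuation-dissipation relation, whose link to dissipation is well known~\cite{cugliandolo1997,harada2005}, and $P_{kk}\geq0$ is a Laplace-domain analog of the fluctuation-response inequality~\cite{dechant2026}. Equation~\eqref{eq:scalar} replaces the response measurement by the least dissipative response that the fluctuations allow.

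For a single rate, $P=(Z-DR^2)/z$. The identity
\begin{equation}
(Z-DR)^2-ZD(1-R)^2=(Z-D)(Z-DR^2)
\end{equation}
gives $N_w-(Z/D)N_u=z(Z-D)$. The two non-negative functions are therefore minimized together at $R=\min(1,Z/D)$, where one of them vanishes. This yields
\begin{subequations}\label{eq:onerate}
\begin{align}
\dot{\Sigma}_i&\geq\frac{\vb^2}{D}+z\left[\frac{Z(z)}{D}-1\right]_+,\label{eq:oneA}\\
\dot{\Sigma}_i&\geq\frac{\vb^2+C(0^+)}{D}+z\left[\frac{D}{Z(z)}-1\right]_+,\label{eq:oneB}
\end{align}
\end{subequations}
for every $z>0$. The first is optimal given $\vb$, $D$, and $Z(z)$. The larger of the two is optimal when $C(0^+)$ is known as well.

We can also say exactly when Eq.~\eqref{eq:scalar} improves on the Jensen bound. The infimum is attained, because $N_w$ is lower semicontinuous and is finite only if $DR_k^2\leq Z_k$. It is therefore zero if and only if $P(\bm{Z}/D)$ is positive semidefinite. With $K\equiv1/Z-1/D$, that matrix is
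\begin{equation}
P_{kl}(\bm{Z}/D)=Z_kZ_l\,\frac{K(z_k)+K(z_l)}{z_k+z_l}.
\end{equation}
By the Nevanlinna--Pick theorem~\cite{agler2002}, such matrices are positive semidefinite for all choices of positive rates if and only if $K$ extends analytically to $\mathrm{Re}\,z>0$ with non-negative real part. Hence some choice of rates strictly improves the Jensen bound unless
\begin{equation}\label{eq:criterion}
\mathrm{Re}\,\frac{1}{Z(z)}\geq\frac1D\quad\text{whenever }\mathrm{Re}\,z>0 .
\end{equation}
In passive microrheology, $\kB T_i/Z(z)$ is the inferred friction kernel~\cite{mason1995}. The displacement variance thus adds nothing precisely when it can be explained by the bare friction together with a passive medium.

\section{Comparison with kinetic bounds and the TUR}
We first show that the short-time bounds are contained in the case $n=0$. Let $\bm{u}'$ and $\bm{w}'$ be the averages of $\bm{u}_\Omega$ and $\bm{w}_\Omega$ conditioned on $\x_\Omega$. Both are measurable: $\bm{u}'=\DO\nabla\ln p_\Omega$ for the marginal distribution $p_\Omega$, and $\bm{\nu}'=\vO+\bm{w}'$ is the marginal flux divided by $p_\Omega$.

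Take $h=(\bm{u}',\bm{w}')$. Condition~\eqref{eq:c2} fixes $\langle w-u,h\rangle$, $\langle h,w+u\rangle$, and $\langle h,h\rangle$. In every admissible family, the projections of $u$ and $w$ onto the span of $h$ therefore have the same inner products as in the true system, where they equal $\bm{u}'$ and $\bm{w}'$. The same condition fixes
\begin{equation}
\tr\,\DO^{-1}\left[\langle w,w\rangle-\langle u,u\rangle\right]=\tr\left[\DO^{-1}C_\Omega(0^+)\right],
\end{equation}
where $C_\Omega$ is the velocity block of $C$. Projection cannot increase length, so
\begin{subequations}
\begin{align}
\Delta&\geq\tr\left[\DO^{-1}C_\Omega(0^+)\right]+\langle\bm{u}'^\top\DO^{-1}\bm{u}'\rangle,\label{eq:kinetic}\\
\Delta&\geq\langle\bm{\nu}'^\top\DO^{-1}\bm{\nu}'\rangle-\vO^\top\DO^{-1}\vO .\label{eq:shortTUR}
\end{align}
\end{subequations}
The right side of Eq.~\eqref{eq:kinetic} is four times the observed traffic plus the marginal inflow rate, which is the bound of Ref.~\cite{baiesi2026}. The first term on the right of Eq.~\eqref{eq:shortTUR} is the short-time TUR optimized over currents of the observed coordinates~\cite{otsubo2020}. With these observables, Eq.~\eqref{eq:main} is never weaker than either.

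A single finite rate can make it much stronger. Consider an observed bead $x_1$, tethered to a hidden partner $x_2$, with both driven by a hidden active velocity $\alpha$:
\begin{subequations}\label{eq:dimer}
\begin{align}
\dot{x}_1&=\vb+\alpha-\theta\kappa(x_1-x_2)+\eta_1,\\
\dot{x}_2&=\vb+\alpha+(1-\theta)\kappa(x_1-x_2)+\eta_2,\\
\dot{\alpha}&=-\gamma\alpha+\eta_3 .
\end{align}
\end{subequations}
Here $D_1=D$, $\theta=D/(D+D_2)$, and $\langle\alpha^2\rangle=WD$. At steady state $x_1-x_2$ and $\alpha$ are independent Gaussians, with $u_1=-\theta\kappa(x_1-x_2)$, $\nu_1=\nu_2=\vb+\alpha$, and $\nu_3=0$. Thus
\begin{subequations}
\begin{gather}
\dot{\Sigma}_1=\vb^2/D+W,\qquad\dot{\Sigma}=\dot{\Sigma}_1/(1-\theta),\\
C(t)=D\left(We^{-\gamma t}-\theta\kappa e^{-\kappa t}\right).
\end{gather}
\end{subequations}

Take $\vb=0$ and a stiff tether, $\theta\kappa\geq W$. The observed velocity is then a zero-mean stationary scalar Gaussian process. The Jensen bound, the TUR, and all bounds based on observed time asymmetry vanish. The marginal distribution of $x_1$ is uniform, so the kinetic bound is $W-\theta\kappa\leq0$ and is also trivial.

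In contrast, Eq.~\eqref{eq:oneA} gives $\dot{\Sigma}_1\geq Wz/(z+\gamma)-\theta z$. For $W>\theta\gamma$, the choice $z=\sqrt{W\gamma/\theta}-\gamma$ yields
\begin{equation}
\dot{\Sigma}_1\geq W\left(1-\sqrt{\theta\gamma/W}\right)^2
\end{equation}
for every tether stiffness. This exceeds $90\%$ of the true $\dot{\Sigma}_1$ for $\theta=1/2$ and $W=200\gamma$, and becomes exact as $\gamma/W\to0$.

The same model settles how the Jensen bound and the TUR combine for the total rate. At steady state the finite-time TUR states that $\Var[x(t)-x(0)]\geq2\vb^2t/\dot{\Sigma}$~\cite{dechant2018tur}, so Eq.~\eqref{eq:Z} gives $\dot{\Sigma}\geq\vb^2/Z(z)$. Together with Eq.~\eqref{eq:oneA},
\begin{equation}\label{eq:total}
\dot{\Sigma}\geq\frac{\vb^2}{\min\{D,Z(z)\}}+z\left[\frac{Z(z)}{D}-1\right]_+ .
\end{equation}
This is the optimal bound on $\dot{\Sigma}$ given $\vb$, $D$, and one value $Z=Z(z)$. For $Z\geq D$, remove the partner, set $W=(z+\gamma)(Z/D-1)$, and let $\gamma\to0$. For $Z<D$, remove $\alpha$, set $\theta=(1-Z/D)(1+z/\kappa)$, and let $\kappa\to\infty$. In both cases the model reproduces the data exactly, and $\dot{\Sigma}$ tends to the right side of Eq.~\eqref{eq:total}.

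\section{Position-dependent diffusion coefficients}
Now let $D_i=D_i(\x)$, with steady-state mean $\bar{D}$ and maximum $D^\mathrm{max}$, so that $\dot{\Sigma}_i=\langle\nu_i^2/D_i\rangle$~\cite{leighton2024}. The It\^o drift is $\nu_i+u_i$ with $u_i=\partial_i(D_ip)/p$, and Eq.~\eqref{eq:parts} becomes $\langle u_ig\rangle=-\langle D_i\partial_ig\rangle$. The outer equality in Eq.~\eqref{eq:novikov} is unchanged, and the Cauchy--Schwarz inequality gives
\begin{equation}
-\langle gLg\rangle\geq\langle D_i(\partial_ig)^2\rangle\geq\langle u_ig\rangle^2/\bar{D}.
\end{equation}

Redefine $w_i\equiv\nu_i-\vb_iD_i/\bar{D}$. This has zero mean, so
\begin{equation}
\dot{\Sigma}_i=\vb_i^2/\bar{D}+\langle w_i^2/D_i\rangle .
\end{equation}
The signal $y=\dot{x}_i-\vb_iD_i/\bar{D}$ is observable, since $2\int D_i\,\de t$ is the quadratic variation of $x_i$. It obeys Eqs.~\eqref{eq:forward} and \eqref{eq:backward} with noise strength $2\bar{D}$. The constraints~\eqref{eq:constraints} therefore hold with $\bar{D}$ in place of $\DO$, and $\langle w_i^2\rangle\geq\bar{D}\Delta$ for $\Delta$ computed from $y$. Hence
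\begin{equation}\label{eq:posdep}
\dot{\Sigma}_i\geq\frac{\vb_i^2}{\bar{D}}+\frac{\bar{D}}{D^\mathrm{max}}\,\Delta .
\end{equation}

\section{Underdamped Langevin dynamics}
With inertia, $\dot{x}_i=v_i$ and $m_i\dot{v}_i=-\zeta_iv_i+f_i+\xi_i$, with independent noises of strength $2\zeta_i\kB T_i$. Let $D_i=\kB T_i/\zeta_i$, and define
\begin{equation}
u_i\equiv\frac{\kB T_i}{m_i}\frac{\partial\ln p}{\partial v_i},\qquad w_i\equiv v_i-\vb_i+u_i,
\end{equation}
where $p$ is now the phase-space distribution. The entropy production rate is $\dot{\Sigma}_i=\langle(v_i+u_i)^2\rangle/D_i$~\cite{dechant2018entropic,leighton2024}, which again equals $(\vb_i^2+\langle w_i^2\rangle)/D_i$.

The argument of Eq.~\eqref{eq:novikov}, applied to $v_i$, shows that $\tilde{\xi}_i=\xi_i+2\zeta_iu_i$ is white with the same strength as $\xi_i$. Then
\begin{equation}
v_i-\vb_i=w_i+\tfrac12\left(\xi_i/\zeta_i-\tilde{\xi}_i/\zeta_i\right).
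\end{equation}
This has the form of Eq.~\eqref{eq:LZ}, with two noises of strength $2D_i$. Equations~\eqref{eq:transient} and \eqref{eq:spectral} therefore hold unchanged.

At steady state, Jensen's inequality and an integration by parts give, for the phase-space generator $L$,
\begin{equation}\label{eq:passiveUD}
-\langle gLg\rangle\geq\frac{\zeta_i\kB T_i}{m_i^2}\left\langle\frac{\partial g}{\partial v_i}\right\rangle^2=\frac{\langle u_ig\rangle^2}{D_i}.
\end{equation}
Let $F_k=(z_k-L)^{-1}(v_i-\vb_i)$ and $R_k=-\langle u_iF_k\rangle/D_i$. The first line of Eq.~\eqref{eq:Z} now gives $Z_k=\langle(v_i-\vb_i)F_k\rangle$, so that $\langle w_iF_k\rangle=Z_k-D_iR_k$ as before. Inserting $g=\sum_kc_kF_k$ into Eq.~\eqref{eq:passiveUD} shows that the matrix~\eqref{eq:lyapineq} is again positive semidefinite. Equation~\eqref{eq:Nw} follows, and so Eqs.~\eqref{eq:scalar} and \eqref{eq:oneA} hold for underdamped dynamics without any knowledge of the mass.

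\section{Non-multipartite dynamics}
Finally, consider isothermal overdamped dynamics with a constant, symmetric, positive definite $\bm{D}$ that need not be diagonal. The total rate is $\dot{\Sigma}=\langle\bm{\nu}^\top\bm{D}^{-1}\bm{\nu}\rangle$~\cite{leighton2024}. For any vector $\bm{b}$,
\begin{equation}
\bm{b}^\top\bm{D}^{-1}\bm{b}=\sup_{\bm{c}}\left(2\bm{c}^\top\bm{b}-\bm{c}^\top\bm{D}\bm{c}\right)\geq\bm{b}_\Omega^\top\DO^{-1}\bm{b}_\Omega,
\end{equation}
where $\DO$ is the observed block of $\bm{D}$, and the inequality comes from restricting $\bm{c}$ to $\Omega$.

Taking $\bm{b}=\bm{\nu}$ gives $\dot{\Sigma}\geq\dot{\Sigma}_\Omega\equiv\langle\bm{\nu}_\Omega^\top\DO^{-1}\bm{\nu}_\Omega\rangle$, as in Ref.~\cite{baiesi2026}. Taking $\bm{b}=\langle\bm{u}g\rangle$ gives Eq.~\eqref{eq:restrict}. No other step leading to Eq.~\eqref{eq:main} used a diagonal $\bm{D}$, so the bound holds as written. The construction~\eqref{eq:model} works for any positive definite $\DO$, so the bound also remains optimal for $\dot{\Sigma}_\Omega$.

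\section{Discussion}
We have found the least entropy production of the observed coordinates that is compatible with their mean velocities, bare diffusion coefficients, and any finite set of Laplace-transformed correlations [Eq.~\eqref{eq:main}]. For one coordinate it reduces to an $n$-variable convex minimization [Eq.~\eqref{eq:scalar}], and for one rate to closed forms [Eqs.~\eqref{eq:onerate}]. The Jensen bound is tightened for every class of dynamics considered in Ref.~\cite{leighton2024}.

The simplest result, Eq.~\eqref{eq:oneA}, adds only the displacement variance to the inputs of the Jensen bound. If $D$ is known, it does not require extrapolating correlations to zero lag. It can replace the subsystem Jensen bound in steady-state applications such as the inference of subsystem efficiencies~\cite{leighton2023}, and it can remain informative at stall, where the mean velocity vanishes.

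Excess fluctuations have been tied to dissipation before. Dechant bounded the total rate using the height of a spectral peak and the range of a bounded observable~\cite{dechant2023}, and the inverse TUR limits current fluctuations using the spectral gap~\cite{vo2025}. Our bounds need neither a range nor a gap, and they apply to subsystems. Minimizing dissipation over all hidden models consistent with data is an established idea for discrete networks~\cite{skinner2021,ehrich2021}. For Langevin dynamics with correlation data, we have shown that this search over arbitrary forces and arbitrarily many hidden coordinates collapses to a finite convex problem.

The scope of the optimality results should be kept in mind. They refer to the stated data, and further information, such as higher-order correlations or the range of a coordinate, may give more. For the total rate we proved optimality only for Eq.~\eqref{eq:total}. The hidden coordinates in Eq.~\eqref{eq:model} generally dissipate, so bounds that sense hidden dissipation, such as the long-time TUR, can exceed Eq.~\eqref{eq:main}. We do not claim optimality for Eqs.~\eqref{eq:transient}, \eqref{eq:spectral}, and \eqref{eq:posdep}, or for underdamped dynamics. We have also not studied statistical errors, which will matter when closely spaced rates make the matrix~\eqref{eq:P} ill conditioned. The optimal bound on the total rate from a complete correlation function remains open.

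\end{document}
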